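\documentclass[12pt, reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\title{Fibrations and aspherical classes in cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which rational cohomology classes of a finite dimensional CW complex are annihilated by a fibration with connected fiber of finite cohomological dimension. A class of odd degree is annihilated exactly when it vanishes on spheres. For classes of odd degree $n\ge5$ on complexes of dimension $d$, the fiber dimension needed in the worst case is $n(d-n+1)$, up to absolute constant factors. The criterion fails for infinite dimensional complexes.
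\end{abstract}

\section{Introduction}

Let $X$ be a connected CW complex; cohomology is taken with rational coefficients. A fibration $\pi\colon E\to X$ \emph{annihilates} $\alpha\in H^\bullet(X)$ if $\pi^*\alpha=0$. Denote by $\ann(X)$ the ideal of classes annihilated by some fibration whose fiber is connected and has finite rational cohomological dimension. It contains all classes of positive even degree. The problem of describing $\ann(X)$ was raised by Gorokhovsky, Sullivan and Xie \cite{GSX} and by Gorokhovsky and Xie \cite{GX}. They studied the analogous ideal $\ann(A)$ of a connected commutative differential graded algebra (DGA) $A$, and obtained the following.
\begin{enumerate}[$(1)$]
\item Every class in $\ann(A)$ is annihilated by a finite tower of algebraic fibrations with odd spheres as fibers (\cite{GSX}, \cite[Proposition 4.2]{GX}).
\item The ideal $\ann(A)$ is the sum of the cohomology in positive even degrees and the set of Maurer--Cartan (MC) higher products \cite[Theorem 4.3]{GX}.
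\end{enumerate}

These results settle the topological problem for simply connected spaces with finite Betti numbers. They leave open the case of general spaces, and they do not bound the fiber. Towers of spheres cannot resolve either issue: already on $5$-dimensional complexes arbitrarily many spheres may be needed, or no finite tower may exist (Example \ref{ex:tower}).

Call $\alpha\in H^n(X)$ \emph{aspherical} if $f^*\alpha=0$ for every map $f\colon S^n\to X$. In odd degrees this is the topological meaning of being an MC higher product (Proposition \ref{prop:dga}). Our main result (Theorem \ref{thm:main}) makes no assumption on the fundamental group or on the number of cells.

\begin{theorem}\label{thm:A}
Let $X$ be a connected CW complex of finite dimension $d$. Then $\ann(X)$ is the direct sum of the cohomology in positive even degrees and the aspherical classes of odd degree. An aspherical class of odd degree $n$, $3\le n\le d$, is annihilated by a fibration whose fiber is homotopy equivalent to an $(n-2)$-connected complex of dimension at most $2400\,n(d-n+1)$.
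\end{theorem}

Let $N(n,d)$ be the least $N$ such that every aspherical class of degree $n$, on every connected complex of dimension at most $d$, is annihilated by a fibration with connected fiber of cohomological dimension at most $N$. The bound above has the right order in both variables, and the hypothesis on the dimension is needed.

\begin{theorem}\label{thm:B}
Let $n\ge5$ be odd. For all $d\ge n$,
\[
\tfrac12(n-3)(d-n+1)\le N(n,d)\le 2400\,n(d-n+1).
\]
There is a simply connected infinite dimensional complex $X$ with an aspherical class of degree $n$ outside $\ann(X)$. In degree $3$, by contrast, every aspherical class on every connected complex is annihilated by a fibration with connected $3$-dimensional fiber.
\end{theorem}

The upper bound is new in the setting of \cite{GX} as well (Corollary \ref{cor:dga}). We have not tried to optimize the constants. The fibers we construct are not of finite type, and we make no claim about compact fibers.

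That an annihilated class of odd degree is aspherical is known; see \cite[Theorem 5.7]{GSX}, and \cite{MS} for degree three. For the converse we start from the homotopy fiber of $\alpha$, whose fiber over $X$ has cohomology $\Q[u]$, and study families of $\Q[u]$-modules with $u$ inverted. We use the ghost lemma \cite{Kelly, Chr} and the Eilenberg swindle. We also use the observation that an extension of direct summands is a direct summand of an extension, cf.\ \cite{BV}, and a lifting lemma in the spirit of Orlov's work on graded singularity categories \cite{Orlov}.

Section \ref{sec:prelim} contains preliminaries on fibrations and local systems. In Section \ref{sec:bounded} we construct the modules on which the proof rests, and in Section \ref{sec:main} we prove the main theorem. Section \ref{sec:opt} completes the proof of Theorem \ref{thm:B}, and Section \ref{sec:dga} returns to commutative DGAs.

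\section{Preliminaries}\label{sec:prelim}

\subsection{Fibrations}

\begin{lemma}\label{lm:nec}
Every class $\alpha\in\ann(X)$ of odd degree $n$ is aspherical.
\end{lemma}
\begin{proof}
By pulling back, it suffices to show that a fibration over $S^n$ with connected fiber $F$ of finite cohomological dimension does not annihilate the generator. For $n=1$ the fibration has a section. For $n\ge3$, the Wang derivation $\theta$ of $H^\bullet(F)$ would otherwise satisfy $\theta(z)=1$ for some $z\in H^{n-1}(F)$. Then $\theta^k(z^k)=k!$, so $z^k\ne0$ for all $k$.
\end{proof}

\begin{lemma}\label{lm:loop}
If $\alpha\colon X\to K(\Q,n)$ is aspherical and $n\ge2$, then $\Omega\alpha\colon\Omega X\to K(\Q,n-1)$ is null-homotopic.
\end{lemma}
\begin{proof}
By the Milnor--Moore theorem \cite[\S21]{FHT}, the rational homology of the identity component of $\Omega X$ is generated as an algebra by spherical classes. The H-map $\Omega\alpha$ kills these, so it is null on that component. The other components are translates.
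\end{proof}

\begin{lemma}\label{lm:gap}
Let $E'\to X$ be a fibration over a connected complex of dimension at most $d$, with simply connected fiber $F'$. Suppose $N\ge3$ and $H_i(F';\Z)=0$ for $N\le i\le N+d$. Then there are a fibration $E\to X$, whose fiber is homotopy equivalent to a simply connected complex of dimension at most $N$, and a map $E\to E'$ over $X$ which is $(N+d)$-connected on fibers.
\end{lemma}
\begin{proof}
A homology decomposition \cite[\S4.H]{Hatcher} gives a simply connected complex $F$ of dimension at most $N$, with $H_i(F;\Z)=0$ for $i\ge N$, and a map $f\colon F\to F'$ which is an isomorphism on homology below degree $N$. By hypothesis $f$ is $(N+d)$-connected. Hence $\Map(F,F)\to\Map(F,F')$ is $d$-connected. A self-map $g$ of $F$ is an equivalence if and only if $fg$ is $(N+d)$-connected.

Let $\mathcal M_x$ be the space of $(N+d)$-connected maps $F\to E'_x$. We have shown that an orbit map $\Aut(F)\to\mathcal M_x$ is $d$-connected, so the homotopy quotient $\mathcal M_x/\!/\Aut(F)$ is $d$-connected. These quotients form a fibration over $X$, which therefore has a section. Such a section is a fibration with fiber $F$ together with the required map to $E'$.
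\end{proof}

\subsection{Local systems of modules}\label{sec:ls}

Until the end of Section \ref{sec:main} we fix a connected complex $X$ of dimension at most $d$ and a class $\alpha\in H^n(X)$, where $n$ is odd and $3\le n\le d$. We may assume that $X$ is a simplicial complex \cite[Theorem 2C.5]{Hatcher}. Put
\[
m=n-1,\qquad c=d-n.
\]
Let $Y\to X$ be the principal fibration classified by $\alpha$. It annihilates $\alpha$. Its fiber $K=K(\Q,m)$ has cochain algebra equivalent to $R=\Q[u]$, with $|u|=m$.

We work in stable $\infty$-categories \cite{HA}. Gradings are cohomological unless stated otherwise, and tensor products and Homs are derived. The graded ring $R$ has global dimension one, so every dg $R$-module is equivalent to its cohomology.

The derived category $D(R)$ has a t-structure in which $D^{\le q}$ is generated by $R[-q]$ under colimits and extensions, and $D^{\ge p}$ consists of the modules with no cohomology below degree $p$ \cite[Proposition 1.4.4.11]{HA}. A module in $D^{\ge p}$ has a minimal semifree model $R\otimes W$ with $W$ in degrees $\ge p$. It lies in $D^{\le q}$ exactly when $W$ is in degrees $\le q$. Thus the truncations $\tau$ refer to degrees of generators, and $D^{[p,q]}$ consists of the finite iterated extensions of free modules with generators in degrees $p,\dots,q$. It is closed under arbitrary direct sums.

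A \emph{local system} on a space is a functor from its fundamental $\infty$-groupoid to complexes of rational vector spaces. The cochain algebras $B_x=C^\bullet(Y_x)\simeq R$ form a local system $B$ of commutative algebras on $X$. Let $\D$ be the category of $B$-modules; an object is a coherent family of $B_x$-modules $M_x$. Sums, cones, tensor products over $B$ and internal Homs $\iHom$ are formed fiberwise, and maps are global sections of $\iHom$.

The t-structure above is invariant under automorphisms of $R$, so it defines fiberwise a t-structure on $\D$. We say that objects of $\D^{[p,q]}$ have \emph{amplitude} $[p,q]$. In the same way, inverting $u$ in each fiber defines a localization
\[
M\longmapsto \widehat M=M\otimes\widehat B .
\]
It is exact and preserves direct sums and tensor products.

\begin{lemma}\label{lm:amp}
Let $M\in\D^{[p,q]}$ and $M'\in\D^{[p',q']}$.
\begin{enumerate}[$(a)$]
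\item We have $M\otimes M'\in\D^{[p+p',q+q']}$. The dual $\iHom(M,B)$ lies in $\D^{[-q,-p]}$, and its localization is $\iHom(\widehat M,\widehat B)$.
\item If $\widehat M=0$, then $H^i(M_x)=0$ for $i\ge q$.
\item If $p\ge q'+d$, every map $\widehat M\to\widehat{M'}$ is the localization of a map $M\to M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ is checked on fibers, where it reduces to free modules generated in a single degree. The same reduction shows that the cone of $M_x\to\widehat M_x$ has cohomology only in degrees $\le q-m$, which gives $(b)$.

In $(c)$, the obstruction to lifting $M\to\widehat{M'}$ to $M'$ lies in $H^0(X;\iHom(M,\widehat{M'}/M'))$. The coefficient system has cohomology only in degrees $\le q'-m-p<-d$. Since $\dim X\le d$, this group is zero.
\end{proof}

We need the following form of the ghost lemma.

\begin{lemma}\label{lm:ghost}
Let $O_0,\dots,O_r$ be an open cover of $X$, and let $f_0,\dots,f_r$ be composable maps in $\D$. If $f_i$ is null over $O_i$ for each $i$, then $f_r\cdots f_0$ is null.
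\end{lemma}
\begin{proof}
The class of $f_i$ lifts to the relative group $H^0(X,O_i;\iHom)$. The composite is the cup product of these classes, so it lifts to $H^0(X,\bigcup_i O_i;\iHom)=0$.
\end{proof}

Let $V_i$, $0\le i\le d$, be the union of the open stars of the barycenters of the $i$-simplices, taken in the barycentric subdivision of $X$. These sets cover $X$, and each is a disjoint union of contractible sets. So a map which is null on a fiber is null over every $V_i$.

\begin{definition}
Let $O\to X$ be a map. A \emph{coordinate} over $O$ is a class $v\in H^m(O;B)=H^m(Y|_O)$ which restricts to $u$ on every fiber.
\end{definition}

A coordinate exists if $\alpha$ vanishes on $O$. In that case $H^\bullet(Y|_O)=H^\bullet(O)[v]$, and any two coordinates differ by a class in $H^m(O)$. Over $O$, multiplication by $v$ is a natural map $M[-m]\to M$ which becomes an equivalence after localization.

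\section{Modules of bounded amplitude}\label{sec:bounded}

From now until the end of Section \ref{sec:main}, except in the statement of Theorem \ref{thm:main}, $\alpha$ is aspherical. In this section we show that $\widehat B$ is a retract of the localization of a module whose generators lie in a short interval, which may be placed anywhere.

\begin{proposition}\label{prop:retract}
Put $t=49(c+1)$. For every $s\in\Z$ there is a module $L_s$ of amplitude $[(s-t)m,(s+t)m]$ such that $\widehat B$ is a retract of $\widehat{L_s}$.
\end{proposition}

For $|s|\le t$ we take $L_s=B$. The case $s<-t$ follows from the case $s>t$ by duality, using Lemma \ref{lm:amp}$(a)$. For $s>t$ we give two constructions, according to the size of $d$. Both use the next lemma.

\begin{lemma}\label{lm:cut}
Let $O_0,\dots,O_r$ be an open cover of $X$, and let $M\in\D$ and $k\ge1$. Suppose that over each $O_i$ there is a coordinate $v$ such that $v^k\colon M[-km]\to M$ factors through a module in $\D^{\le q}$ over $O_i$. Then the localization of $\tau^{\le q+rkm}M\to M$ has a section.
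\end{lemma}
\begin{proof}
Work over $O_i$. The composite of $v^k$ with $M\to\tau^{>q}M$ is null, so $M\to\tau^{>q}M$ is null after localization. Next let $j\ge q$. Applying $\tau^{>j+km}$ to $v^k$ gives a null map
\[
(\tau^{>j}M)[-km]\longrightarrow\tau^{>j+km}M .
\]
By naturality, this map is multiplication by $v^k$ followed by the projection $\tau^{>j}M\to\tau^{>j+km}M$. So this projection is also null after localization.

Thus each of the $r+1$ maps
\[
M\to\tau^{>q}M\to\tau^{>q+km}M\to\dots\to\tau^{>q+rkm}M
\]
is null over every $O_i$ after localization. By Lemma \ref{lm:ghost} the localized composite is null, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:retract} for $d\ge2n$]
Here $d\le2c\le t<s$. Choose a point of $Y$. Let $C$ be the local system of cochains on the fibers of the path fibration of $X$ based at its image. The chosen point gives an algebra map $B\to C$, which on fibers is induced by $\Omega\alpha$. Put $I=\fib(B\to C)$.

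Call an $R$-module \emph{trivial} if it is equivalent to a direct sum of shifts of $\Q=R/u$. Multiplication by $u$ is null on a trivial module, and the tensor product of a trivial module with any module is trivial. By Lemma \ref{lm:loop}, $u$ acts by zero on $H^\bullet(C_x)$, so $C_x$ is trivial. Splitting off its unit, we obtain
\[
I_x\simeq uR\oplus T_1
\]
with $T_1$ trivial. The map $I_x\to R$ is the inclusion on $uR$ and is null on $T_1$. Hence the tensor powers $I^j$ satisfy
\[
I^j_x\simeq u^jR\oplus T_j,\qquad T_j=(uR\otimes T_{j-1})\oplus(T_1\otimes I^{j-1}_x),
\]
where $T_j$ is trivial and $I^j_x\to I^{j-1}_x$ is null on $T_j$. In particular $I^s\to B$ is an equivalence after localization.

Put $p=(s-d)m$ and $q=(s+d)m$. Multiplication by $u$ on $I^s_x$ factors through $u^sR$. By Lemma \ref{lm:cut} for the cover $V_0,\dots,V_d$, the localization of $\tau^{\le q}I^s\to I^s$ has a section.

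For $j\ge s-d$ we have $\tau^{<p}(u^jR)=0$. So each of the $d+1$ maps
\[
\tau^{<p}I^s\to\tau^{<p}I^{s-1}\to\dots\to\tau^{<p}I^{s-d-1}
\]
is null on fibers, and their composite is null by Lemma \ref{lm:ghost}. Therefore $I^s\to B$ factors through $\tau^{\ge p}I^s$.

It follows that $\tau^{\le q}I^s\to B$ factors through $L_s=\tau^{\ge p}\tau^{\le q}I^s$. Its localization has a section, so $\widehat B$ is a retract of $\widehat{L_s}$.
\end{proof}

For the rest of the section assume $d<2n$. Put
\[
U_0=V_0\cup\dots\cup V_{n-1},\qquad U_1=V_n\cup\dots\cup V_d,\qquad U_{01}=U_0\cap U_1 .
\]
The sets $U_0$ and $U_1$ deformation retract onto complexes of dimensions at most $m$ and $c$, and $c\le m$. So there are coordinates $v_0,v_1$ over them. On $U_{01}$ write $v_1=v_0+\zeta$ with $\zeta\in H^m(U_{01})$. Since $d<3m$, we have $\zeta^3=0$.

Over the homotopy pullback $U_i\times_XU_j$, where $i,j\in\{0,1\}$, each factor supplies a coordinate. Let $\xi_{ij}\in H^m(U_i\times_XU_j)$ be the first minus the second.

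\begin{lemma}\label{lm:nil}
With $e=2c+5$, we have $\xi_{ij}^e=0$ for all $i,j$.
\end{lemma}
\begin{proof}
The fiber of $U_1\times_XU_1\to U_1\times U_1$ is $\Omega X$. On it $\xi_{11}$ restricts to $\pm\Omega\alpha$, which is zero. The base has homotopy dimension at most $2c$, so $\xi_{11}^{2c+1}=0$.

Suppose $\xi_{i1}^k=0$. The space $U_i\times_XX\simeq U_i$ is the union of the open sets $U_i\times_XU_0$ and $U_i\times_XU_1$. On their intersection $\xi_{i0}=\xi_{i1}+\zeta$, so $\xi_{i0}^{k+2}$ vanishes there. By the Mayer--Vietoris sequence, $\xi_{i0}^{k+2}$ is the restriction of a class in $H^{(k+2)m}(U_i)=0$.

Taking $i=1$ gives $\xi_{10}^{2c+3}=0$, and so $\xi_{01}^{2c+3}=0$ by symmetry. Taking $i=0$ then gives $\xi_{00}^{2c+5}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:retract} for $d<2n$]
For $j\in\{0,1,01\}$, let $B_j$ be the local system of cochains on the homotopy fibers of $Y|_{U_j}\to X$. These are $B$-algebras in $\D^{\ge0}$, and
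\[
B\simeq\fib(B_0\oplus B_1\to B_{01}),
\]
where the map is the difference of the restrictions. We regard $v_0$ and $v_1$ as classes in $H^m(X;B_0)$ and $H^m(X;B_1)$.

Fix $i\in\{0,1\}$, and write $v$ for the coordinate over the open set $U_i$. Then
\begin{equation}\label{eq:poly}
H^\bullet(U_i;B_j)=H^\bullet(U_i\times_XU_j)[v].
\end{equation}
In these rings the classes $v_0$ and $v_1$, where defined, equal $v-\xi_{i0}$ and $v-\xi_{i1}$. By Lemma \ref{lm:nil} they act invertibly on the corresponding localizations $\widehat{B_j}$.

Let $a\ge2$ and put $g=v_0^2+a\zeta v_0+\binom a2\zeta^2$, so that $v_1^a=v_0^{a-2}g$ in $H^\bullet(X;B_{01})$. Define
\[
M=\fib\Big(B_0[-am]\oplus B_1[-am]\xrightarrow{\ (v_0^2,\,-g)\ }B_{01}[-(a-2)m]\Big).
\]
Then $M\in\D^{\ge(a-2)m}$. Multiplication by $v_0^a$, $v_1^a$ and $v_0^{a-2}$ on the three terms induces a map $M\to B$, which is an equivalence after localization.

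Now work over $U_i$, and consider the classes
\[
\phi_j=v^{e+2}(1-\xi_{ij}/v)^a\quad(j=0,1),\qquad \phi_{01}=v^e(1-\xi_{i0}/v)^{a-2}.
\]
Since $\xi_{ij}^e=0$, they lie in the polynomial rings \eqref{eq:poly}, and each of them divides $v^{2e+2}$ there. The identities $\phi_{01}v_0^2=\phi_0$ and $\phi_{01}g=\phi_1$ hold in $H^\bullet(U_i;B_{01})$, because they hold after inverting $v$. Multiplication by these three classes therefore induces a map
\[
f\colon M\longrightarrow B[-(a-e-2)m]
\]
over $U_i$.

If a class $\phi$ divides $v^k$, the triangle defining the cone of multiplication by $\phi$ shows that $v^{2k}$ is null on that cone. The fiber of $f$ is an extension of shifts of the cones of $\phi_0\oplus\phi_1$ and of $\phi_{01}$. So $v^\kappa$ is null on it, where
\[
\kappa=4(2e+2)=16c+48 .
\]
Consequently $v^\kappa\colon M[-\kappa m]\to M$ factors through $f[-\kappa m]$, whose target lies in $\D^{\le(a+\kappa)m}$.

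By Lemma \ref{lm:cut} for the cover $U_0,U_1$, the module $\widehat B\simeq\widehat M$ is a retract of the localization of $\tau^{\le(a+2\kappa)m}M$. This truncation has amplitude $[(a-2)m,(a+2\kappa)m]$. Since $s>t\ge\kappa+1$, we may take $a=s-\kappa+1$, and the truncation is then the required $L_s$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$ be a connected CW complex of dimension at most $d$, and let $\alpha\in H^n(X)$ with $n$ odd and $3\le n\le d$. The following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\alpha\in\ann(X)$.
\item $\alpha$ is aspherical.
\item $\alpha$ is annihilated by a fibration whose fiber is homotopy equivalent to an $(n-2)$-connected complex of dimension at most $2400\,n(d-n+1)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:A} follows. Indeed, an aspherical class of degree one is zero. A class of degree $2k>0$ is annihilated by the principal fibration it classifies, whose fiber $K(\Q,2k-1)$ is a rational sphere. Sums of classes are annihilated by fiber products.

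Put
\[
w=(2t+1)m,\qquad h=12w+5d .
\]
We deduce the theorem from the following proposition, which is proved afterwards.

\begin{proposition}\label{prop:key}
For every $b\ge0$ there are a module $L$ of amplitude $[b+1,b+h]$ and a map $L\to B$ whose localization is an equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly $(3)$ implies $(1)$, and $(1)$ implies $(2)$ by Lemma \ref{lm:nec}. Assume $(2)$. Take $b=h+d+1$ in Proposition \ref{prop:key}, let $Q$ be the cone of $L\to B$, and put $N=b+h$. Then $Q\in\D^{[0,N]}$ and $\widehat Q=0$. By Lemma \ref{lm:amp}$(b)$,
\begin{equation}\label{eq:Q}
H^i(Q_x)=0\quad\text{for } i\ge N .
\end{equation}

A point $y\in Y_x$ gives an augmentation $B_x\to\Q$. Using it, define a local system on $Y$ by
\[
\mathcal N_y=\Hom_{B_x}(Q_x,\Q),
\]
graded homologically. The map $B\to Q$ induces $\mathcal N\to\Q$. The fiber of this map has homology only in degrees $b,\dots,N$, because $L[1]\in\D^{[b,N]}$.

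Let $Z_y$ be the component of the infinite loop space $\Omega^\infty\mathcal N_y$ corresponding to $1\in\Q=H_0(\mathcal N_y)$. It is a $(b-1)$-connected finite product of rational Eilenberg--MacLane spaces. The spaces $Z_y$ are the fibers of a fibration $E'\to Y$. The fiber $F'$ of $E'\to X$ fibers over $K$ with fiber $Z_y$, so it is an $(n-2)$-connected rational space.

We compute the homology of $F'$ below degree $2b$. The counit $C_\bullet(Z_y;\Q)\to\mathcal N_y$ is onto on homology, and it is an isomorphism below degree $2b$ by the rational Hurewicz theorem. Taking homology over $Y_x$ gives
\[
H_i(F';\Q)\cong H_i(Y_x;\mathcal N)\quad\text{for } i<2b .
\]

For any $B_x$-module $P$, forgetting the module structure gives a natural map
\[
C_\bullet\big(Y_x;\Hom_{B_x}(P,\Q)\big)\longrightarrow\Hom_\Q(P,\Q).
\]
For $P=B_x\otimes W$ with $W$ in one degree, this is the map $C_\bullet(K)\otimes W^*\to(C^\bullet(K)\otimes W)^*$. It is an equivalence since $K$ has finite rational Betti numbers. By induction over extensions it is an equivalence for $P=Q_x$. Hence $H_i(Y_x;\mathcal N)$ is dual to $H^i(Q_x)$.

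We have $N+d<2b$, and the reduced integral homology of $F'$ is rational. So \eqref{eq:Q} gives $H_i(F';\Z)=0$ for $N\le i\le N+d$. Lemma \ref{lm:gap} now provides a fibration $E\to X$ with $(n-2)$-connected fiber of dimension at most $N$. It factors through $Y$, so it annihilates $\alpha$. Finally, $w\le99(c+1)(n-1)$ and $d\le n(c+1)$, so
\[
N=24w+11d+1\le2400\,n(c+1). \qedhere
\]
\end{proof}

It remains to prove Proposition \ref{prop:key}. By Proposition \ref{prop:retract}, for every integer $a$ there is a module in $\D^{[a,a+w]}$ whose localization has $\widehat B$ as a retract. We pass from retracts to an equivalence by a swindle. For this we need a class of modules which is closed under taking the relevant complements.

Call a module \emph{narrow} if it lies in $\D^{[a,a+w]}$ for some $a$. Call $T\in\D$ \emph{small} if there is a filtration $0=T^0\to T^1\to T^2\to T^3=T$ whose three cones are localizations of narrow modules. Put $\ell=6w+2d$.

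\begin{lemma}\label{lm:compl}
Let $T$ be small and $a\in\Z$. There are small modules $G_1,G_2,G_3$ and a module $P\in\D^{[a,a+\ell]}$ such that
\[
T\oplus G_1\oplus G_2\oplus G_3\simeq\widehat P .
\]
\end{lemma}
\begin{proof}
Let the cones of the filtration be $\widehat{W_i}$, with $W_i\in\D^{[b_i,b_i+w]}$. Put $a_i=a+(i-1)(2w+d)$. Tensor $W_i$ with a module of amplitude $[a_i-b_i,a_i-b_i+w]$ whose localization has $\widehat B$ as a retract. We obtain $P_i\in\D^{[a_i,a_i+2w]}$ and a splitting
\[
\widehat{P_i}\simeq\widehat{W_i}\oplus G_i .
\]
Here $G_i$ is the cone of $\widehat{W_i}\to\widehat{P_i}$. It has a filtration whose cones are the localizations of $\tau^{\le a_i+w}P_i$, $\tau^{>a_i+w}P_i$ and $W_i[1]$. So $G_i$ is small.

The modules $S^i=T^i\oplus G_1\oplus\dots\oplus G_i$ form a filtration with cones $\widehat{P_i}$. We show by induction that $S^i$ is the localization of a module in $\D^{[a,a_i+2w]}$. This is clear for $i=1$. If $S^{i-1}\simeq\widehat{P'}$ with $P'\in\D^{[a,a_i-d]}$, then $S^i$ is the fiber of a map $\widehat{P_i}\to\widehat{P'}[1]$. By Lemma \ref{lm:amp}$(c)$ this map is the localization of a map $P_i\to P'[1]$, whose fiber lies in $\D^{[a,a_i+2w]}$. This completes the induction, and $a_3+2w=a+\ell$.
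\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $T_0=\widehat B$, which is small. Apply Lemma \ref{lm:compl} repeatedly, to one summand at a time. We obtain finite direct sums $T_1,T_2,\dots$ of small modules and equivalences
\[
T_j\oplus T_{j+1}\simeq\widehat{P^{(j)}},
\]
where $P^{(j)}$ has amplitude $[b+\ell+d,\,b+2\ell+d]$ for even $j$ and $[b,b+\ell]$ for odd $j$. Let $P^+$ and $P^-$ be the direct sums of the $P^{(j)}$ over even and over odd $j$. Then
\[
\widehat{P^+}\simeq\bigoplus_{j\ge0}T_j\simeq\widehat B\oplus\widehat{P^-}.
\]
The module $B\oplus P^-$ has amplitude $[0,b+\ell]$. By Lemma \ref{lm:amp}$(c)$, this equivalence is the localization of a map $P^+\to B\oplus P^-$. Let $L$ be the fiber of its component $P^+\to P^-$. Since $h=2\ell+d$, we have $L\in\D^{[b+1,b+h]}$. The other component gives a map $L\to B$ whose localization is an equivalence.
\end{proof}

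\section{Dimension of the fiber}\label{sec:opt}

In this section we prove the remaining assertions of Theorem \ref{thm:B}.

\begin{proposition}\label{prop:lower}
Let $n\ge5$ be odd and $k\ge1$. There is a finite simply connected complex $X_k$ of dimension $n+2(k-1)$, with an aspherical class $\alpha_k$ of degree $n$, such that the fiber of any fibration annihilating $\alpha_k$ has cohomological dimension at least $k(n-3)$.
\end{proposition}
\begin{proof}
Put $m=n-1$ and $S=S^2\vee S^2$. The rational homotopy Lie algebra of $S$ is free on two generators of degree one, so there is a map $\phi\colon S^m\to S$ of infinite order. Let $\bar S=S\cup_\phi e^n$, and let $\beta\in H^n(\bar S,S)$ be dual to the new cell. The boundary map $\Z=\pi_n(\bar S,S)\to\pi_m(S)$ is injective. Hence the image of $\beta$ in $H^n(\bar S)$ is aspherical.

Let $X_k\subset\bar S^k$ consist of the points with at most one coordinate outside $S$. It contains $X'=S^k$, the $k$-fold product of $S$. Put
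\[
\bar\alpha=\sum_i\mathrm{pr}_i^*\beta\in H^n(X_k,X'),
\]
and let $\alpha_k$ be its image in $H^n(X_k)$. This class is aspherical.

Suppose that $\pi\colon E\to X_k$ annihilates $\alpha_k$ and that its fiber has cohomological dimension $N$. Put $E'=\pi^{-1}(X')$. Then $\pi^*\bar\alpha=\delta z$ for some $z\in H^m(E')$, where $\delta$ is the connecting map of the pair $(E,E')$.

Let $T=(S^m)^k$. The map $\phi^k\colon T\to X'$ is null-homotopic in $X_k$: contract the coordinates one at a time through the cell $e^n$, keeping base points fixed. So it extends to a map $f\colon(CT,T)\to(X_k,X')$ from the cone on $T$. As $CT$ is contractible, $f$ lifts to $g\colon(CT,T)\to(E,E')$.

The class $f^*\bar\alpha=\delta(g^*z)$ takes the value $\pm1$ on the cone over each factor $S^m$. Therefore $g^*z=\sum_i\pm\sigma_i$, where $\sigma_1,\dots,\sigma_k$ are the standard generators of $H^m(T)$. Since $m$ is even,
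\[
g^*z^k=\pm k!\,\sigma_1\cdots\sigma_k\ne0 .
\]
But $\dim X'=2k$, so $E'$ has no cohomology above degree $N+2k$. Hence $km\le N+2k$.
\end{proof}

Taking $k=\lfloor(d-n)/2\rfloor+1$ gives the lower bound in Theorem \ref{thm:B}. Now consider the class on $\bigvee_kX_k$ which restricts to $\alpha_k$ for every $k$. It is aspherical, since a sphere maps into a finite subwedge. By Proposition \ref{prop:lower}, no fibration with fiber of finite cohomological dimension annihilates it.

In contrast, the fundamental group causes no obstruction in any dimension. Let $\widetilde X$ denote the universal cover of a connected complex $X$.

\begin{proposition}\label{prop:join}
Let $\alpha\in H^n(X)$ with $n\ge3$ odd. Suppose its pullback to $\widetilde X$ is annihilated by a fibration whose fiber is a nonempty complex of dimension $N$. Then $\alpha$ is annihilated by a fibration whose fiber is a connected complex of dimension at most $2N+n$, up to homotopy.
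\end{proposition}
\begin{proof}
Let $E_0\to\widetilde X$ be the given fibration. The fiber $G$ of $E_0\to X$ has dimension $N$, and $E_0\to X$ lifts to the homotopy fiber $Y$ of $\alpha$. Let $E$ be the fiberwise join of two copies of $E_0$ over $Y$, that is, the homotopy pushout of $E_0\leftarrow E_0\times_YE_0\to E_0$. It maps to $Y$, so $E\to X$ annihilates $\alpha$.

The fiber of $E\to X$ is the homotopy pushout of $G\leftarrow G\times_KG\to G$, where $K=K(\Q,n-1)$. The space $G\times_KG$ fibers over $G\times G$ with fiber $K(\Q,n-2)$, which is a connected complex of dimension $n-1$. So the pushout is connected and has dimension at most $2N+n$.
\end{proof}

The Hurewicz map $\pi_3(\widetilde X)\to H_3(\widetilde X;\Z)$ is onto. Hence an aspherical class of degree $3$ vanishes on $\widetilde X$, and Proposition \ref{prop:join} applies with $N=0$. This completes the proof of Theorem \ref{thm:B}.

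Proposition \ref{prop:join} also extends the description of $\ann(X)$ in odd degrees to every $X$ such that $\widetilde X$ has finite rational cohomological dimension. Indeed, the rationalization of $\widetilde X$ is then homotopy equivalent to a finite dimensional complex, to which Theorem \ref{thm:main} applies.

\begin{example}\label{ex:tower}
Let $X=(\bigvee_rS^2)\times(\bigvee_rS^3)$, where $1\le r\le\infty$, and let $\alpha=\sum_ix_iy_i$, with $x_i$ and $y_i$ dual to the spheres. This class is aspherical. Let $E\to X$ be a tower of $k<r$ principal fibrations with odd rational spheres as fibers, and let $F$ be its fiber.

The group $\pi_1(F)$ has rank at most $k$, and $\pi_2(F)=\pi_4(F)=0$. So some $\sigma\in\pi_2(E)$ pairs nontrivially with some $x_j$, and the $j$-th $3$-sphere lifts to $\rho\in\pi_3(E)$. The Whitehead product $[\sigma,\rho]$ vanishes in $\pi_4(X)$, hence in $\pi_4(E)$. We get a map $S^2\times S^3\to E$ on which $\alpha$ is nonzero.

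Thus a tower annihilating $\alpha$ needs at least $r$ spheres, whereas the bound in Theorem \ref{thm:main} does not depend on $r$.
\end{example}

\section{Commutative DGAs}\label{sec:dga}

The following reformulation is a direct consequence of \cite{GSX} and \cite{GX}. We record it in order to compare the two settings.

\begin{proposition}\label{prop:dga}
Let $A$ be a connected commutative DGA with minimal model $\Lambda V$. A class $a\in H^\bullet(A)$ of odd degree is an MC higher product if and only if it is represented by a cocycle in $\Lambda^{\ge2}V$.
\end{proposition}
\begin{proof}
Suppose $a$ has no such representative. Then some morphism $\Lambda V\to(\Lambda\eta,0)$, with $|\eta|=|a|$, sends $a$ to $\eta$. MC higher products are natural and invariant under quasi-isomorphisms, and in a formal DGA they are sums of decomposable classes \cite[Proposition 3.8, Lemma 3.11]{GX}. So $a$ is not one.

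For the converse we use the fibration $A\to TA$ of \cite{GSX}. The DGA $TA$ is formal and has no cohomology in positive even degrees, and $\ann(A)$ is the kernel of $H^\bullet(A)\to H^\bullet(TA)$ \cite[Theorem 2.4, Propositions 2.5 and 4.2]{GX}. By formality this map is induced by a morphism $\Lambda V\to H^\bullet(TA)$. Products of classes of positive degree vanish in $H^\bullet(TA)$, so the morphism kills $\Lambda^{\ge2}V$. A class represented in $\Lambda^{\ge2}V$ therefore lies in $\ann(A)$. If its degree is odd, it is an MC higher product by \cite[Theorem 4.3]{GX}.
\end{proof}

If $A$ models a simply connected space of finite type, then $V$ is dual to the rational homotopy groups, and the condition in Proposition \ref{prop:dga} says that $a$ is aspherical.

\begin{corollary}\label{cor:dga}
Let $A$ be a simply connected commutative DGA whose cohomology is finite dimensional and vanishes above degree $d$. Every MC higher product in $A$ of odd degree $n$, $3\le n\le d$, is annihilated by an algebraic fibration whose fiber has cohomological dimension at most $2400\,n(d-n+1)$.
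\end{corollary}
\begin{proof}
The minimal model $\Lambda V$ of $A$ is the minimal model of a finite simply connected complex $X$ of dimension at most $d$ \cite[\S17 and Theorem 9.11]{FHT}. The class is aspherical on $X$, so Theorem \ref{thm:main} gives a fibration $E\to X$ annihilating it. Since $X$ is simply connected and of finite type, the fiber of a relative Sullivan model of $\Lambda V\to A_{PL}(E)$ computes the cohomology of the fiber of $E\to X$ \cite[Theorem 15.3]{FHT}. The pushout of this model along $\Lambda V\to A$ is the required algebraic fibration.
\end{proof}

\end{document}
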